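\documentclass[twoside,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Sgood}{{\mathcal S}_{\rm good}}

\begin{document}

\title{A short proof of Cobham's theorem for substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction.}

Which sequences can be self-similar at two unrelated rates? The first answer is due to A.~Cobham \cite{Co1,Co2}: {\it If a sequence is generated by a substitution of constant length $p$ and by a substitution of constant length $q$, where $p,q\geq 2$ are multiplicatively independent, then it is ultimately periodic.} Here two real numbers $\alpha,\beta>1$ are called multiplicatively independent when $\log\alpha/\log\beta$ is irrational.

G.~Hansel conjectured that the same holds for substitutions of non-constant length, the dominant eigenvalue taking the place of the length. F.~Durand proved this for primitive substitutions in \cite{Du1}, for the larger class $\Sgood$ of ``good'' substitutions in \cite{Du3}, and without restriction in \cite{Du4}. Our purpose is to give a short proof of the main theorems of \cite{Du3} and \cite{Du4}, which we state together. The definitions are at the end of this section.

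\begin{theo}
\label{main}
For a sequence $x$ on a finite alphabet and multiplicatively independent Perron numbers $\alpha$ and $\beta$, the following assertions are equivalent:
\begin{enumerate}
\item[1)] $x$ is $\alpha$-substitutive and $\beta$-substitutive;
\item[2)] $x$ is ultimately periodic;
\item[3)] $x$ is $\alpha$-substitutive in $\Sgood$ and $\beta$-substitutive in $\Sgood$.
\end{enumerate}
\end{theo}

The proof in \cite{Du3} first shows, by a case analysis on the growth of the letters, that the recurrent words of $x$ occur with bounded gaps. It then splits the substitutions into primitive components and applies the Cobham theorem of \cite{Du2} for primitive substitutive languages. The proof in \cite{Du4} needs in addition the bounded gaps theorem of Durand and Rigo \cite{DR}, the removal of erasures, and estimates on return words in linearly recurrent sequences. The short proofs that we know of are confined to constant length: Coven, Dykstra and LeMasurier \cite{CDL} treat a dynamical special case, and Krebs \cite{Kr} the whole of Cobham's original theorem.

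Our proof uses none of these results, and it treats all substitutions in the same way. For the implication from 1) to 2) we assume only the Perron--Frobenius theorem, Hilbert's basis theorem, the density of the non-cyclic subgroups of the real line, and the description of commuting words.

The argument is as follows. Seen from far away, the two substitutions cut $x$ according to two tilings of the half-line. Multiplicative independence lets us choose the scales so that the two tilings are incommensurable. The pigeonhole principle then gives a long factor of $x$ with a short period, and a second use of it shows that this period persists over an arbitrarily long range. This says that a morphism satisfies many equations of a fixed infinite system. By Ehrenfeucht's compactness property it satisfies all of them, and $x$ is ultimately periodic.

The closest earlier argument is that of Krebs, to whom we owe the idea of bypassing bounded gaps by obtaining a local period as the difference of two nearly equal translations. His proof relies on blocks starting at exact multiples of $p^n$ and $q^m$ and on redundant digit sets, which are not available here. The tiling attached to a substitution is classical, and so is the description of two overlapping tiles by their labels and their offset (see \cite{So}, and \cite{CD} for a Cobham theorem for tilings). The compactness property is due to Albert and Lawrence \cite{AL} and to Guba \cite{Gu}. Lemmata \ref{length} and \ref{density} have counterparts in \cite{Du3,DR}. All three statements are proved below.

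Section \ref{prelim} contains the lemmata on lengths and on compactness. In Section \ref{converse} we show that 2) implies 3). The scales are chosen in Section \ref{scales}, the two pigeonhole arguments are in Section \ref{period}, and the last section concludes.

\medskip

{\bf Words and sequences.} Alphabets are finite, $A^*$ is the set of words on $A$, and $|w|$ is the length of $w$. The letters of words and sequences are numbered from $0$. An integer $p\geq 1$ is a {\it period} of the word $w$ if $w_n=w_{n+p}$ whenever $0\leq n<n+p<|w|$. Thus, if $w$ occurs at two distinct positions of another word, the distance between them is a period of $w$. The {\it ultimately periodic} sequences are those of the form $uv^\omega=uvvv\cdots$.

A non-empty word is {\it primitive} if it is not a power of a shorter word. Every non-empty word is a power of a primitive word. A primitive word $v$ occurs in $v^\omega$ only at the multiples of $|v|$, and a word commuting with a non-empty power of $v$ is itself a power of $v$ (see \cite[Section 1.3]{Lo}).

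\medskip

{\bf Morphisms and matrices.} A morphism $h:A^*\to C^*$ acts on sequences by $h(y)=h(y_0)h(y_1)\cdots$. It is {\it letter to letter} if $h(A)\subset C$. The entry $(c,a)$ of its matrix $M_h$ counts the occurrences of $c$ in $h(a)$.

The {\it dominant eigenvalue} of a non-negative square matrix is its spectral radius $\alpha$. By the Perron--Frobenius theorem, $\alpha$ is an eigenvalue, and every eigenvalue of modulus $\alpha$ is the product of $\alpha$ by a root of unity (see \cite[Chapter 4]{LM}). The matrix is {\it primitive} if one of its powers has only positive entries. A {\it Perron number} is a real algebraic integer $\alpha>1$ whose other conjugates have modulus less than $\alpha$. In Section \ref{converse}, and only there, we use Lind's theorem that every Perron number is the dominant eigenvalue of a primitive non-negative integer matrix (see \cite[Section 11.1]{LM}).

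\medskip

{\bf Substitutions.} By a {\it substitution} we mean any morphism $\sigma:A^*\to A^*$; it may erase letters. Its dominant eigenvalue is that of $M_\sigma$, and it is {\it primitive} if $M_\sigma$ is. A {\it proper fixed point} of $\sigma$ is a sequence $y=\sigma(y)$ in which every letter of $A$ occurs. A sequence is {\it $\alpha$-substitutive} if it equals $\phi(y)$, where $\phi$ is letter to letter and $y$ is a proper fixed point of a substitution $\sigma$ with dominant eigenvalue $\alpha$. We add ``in $\mathcal S$'' when $\sigma$ can be taken in the class $\mathcal S$.

The substitution $\sigma$ is {\it growing} if $|\sigma^n(a)|\to\infty$ for all $a\in A$; in \cite{Du3} this is part of the definition of a substitution. It belongs to $\Sgood$ if it is growing and some power $\sigma^k$ restricts, on a sub-alphabet, to a primitive substitution with the same dominant eigenvalue as $\sigma^k$.

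\section{Two preliminary lemmata.}
\label{prelim}

\begin{lemma}
\label{length}
Let $y$ be a proper fixed point of a substitution $\sigma:A^*\to A^*$ with dominant eigenvalue $\alpha>1$. After replacing $\sigma$ by a suitable power, and $\alpha$ accordingly, there exists $d\in\NN$ such that
$$
\lambda(u)=\lim_{n\to\infty}\frac{|\sigma^n(u)|}{n^d\alpha^n}
$$
exists and is finite for all $u\in A^*$, and $\lambda(y_0\cdots y_{i-1})\to\infty$ as $i\to\infty$.
\end{lemma}

\begin{proof}
Passing to a power, we may assume that $\alpha$ is the only eigenvalue of $M_\sigma$ of modulus $\alpha$. Let $d+1$ be the size of the largest Jordan block for $\alpha$. The Jordan form shows that $M_\sigma^n/(n^d\alpha^n)$ converges to a non-zero matrix, which is non-negative. Since $|\sigma^n(a)|$ is the sum of the column $a$ of $M_\sigma^n$, the limit $\lambda$ exists and is positive on some letter. Clearly $\lambda\geq 0$ and $\lambda(uv)=\lambda(u)+\lambda(v)$.

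As $y$ is proper, it has a prefix $u$ with $\lambda(u)>0$. The words $\sigma^m(u)$ are also prefixes of $y$, and $\lambda(\sigma^m(u))=\alpha^m\lambda(u)\to\infty$.
\end{proof}

Note that $\lambda$ may vanish on some letters. The next lemma is Ehrenfeucht's compactness property \cite{AL,Gu}, with its usual proof.

\begin{lemma}
\label{compact}
Let $A$ and $C$ be alphabets and let $(u_l,v_l)$, $l\geq 1$, be pairs of words on $A$. There exists $L\geq 1$ such that every morphism $h:A^*\to C^*$ satisfying $h(u_l)=h(v_l)$ for $l\leq L$ satisfies it for all $l$.
\end{lemma}

\begin{proof}
Regard the letters of $C$ as digits in some base $q\geq 2$, and let $[w]$ be the integer written $w$ in this base. The map
$$
\pi(w)=\begin{pmatrix} q^{|w|} & 0\\ {[w]} & 1\end{pmatrix}
$$
is multiplicative and injective on $C^*$. For each $a\in A$ let $X(a)$ be a $2\times 2$ matrix of new indeterminates, and extend $X$ multiplicatively to $A^*$. The entries of the matrices $X(u_l)-X(v_l)$ generate an ideal of a polynomial ring over $\QQ$ in finitely many variables. By Hilbert's basis theorem, those with $l\leq L$ already generate it, for some $L$. The specialization $X(a)=\pi(h(a))$ gives the result.
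\end{proof}

\section{Ultimately periodic sequences are substitutive.}
\label{converse}

Here we prove that Assertion 2) implies Assertion 3). The periodic part is produced as in \cite[Proposition 7]{Du3}, and the preperiod is attached in a more direct way.

\begin{prop}
\label{easy}
An ultimately periodic sequence is $\alpha$-substitutive in $\Sgood$ for every Perron number $\alpha$.
\end{prop}

\begin{proof}
Write the sequence as $uv^\omega$, with $r=|u|\geq 1$ and $p=|v|\geq 1$. Let $\sigma:B^*\to B^*$ be a primitive substitution with dominant eigenvalue $\alpha$; it is growing because $\alpha>1$. Put $D=B\times\{0,\dots,p-1\}$ and define $\xi:B^*\to D^*$ by $\xi(b)=(b,0)\cdots(b,p-1)$. Cut $\xi(\sigma(b))$ into $p$ consecutive words of length $|\sigma(b)|$ and call them $\tau(b,0),\dots,\tau(b,p-1)$. Then $\tau\circ\xi=\xi\circ\sigma$. The sum of the entries of $M_\tau^n$ is therefore $p$ times that of $M_\sigma^n$, so $\tau$ has dominant eigenvalue $\alpha$.

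No letter is erased by $\tau$. If $|\tau(b,i)|=1$, then $\sigma(b)$ is a letter and $\tau(b,i)=(\sigma(b),i)$. As $\sigma$ is growing, this cannot go on forever under iteration. Hence some power of $\tau$ at least doubles all lengths, and $\tau$ is growing. For $n$ large, $\tau^n(b,i)$ is a factor of $\xi(\sigma^n(b))$ of length at least $2p$, so it contains some $\xi(b')$. Then $\tau^{n+m}(b,i)$ contains $\xi(\sigma^m(b'))$, in which all letters of $D$ occur when $m$ is large. Thus $\tau$ is primitive.

Now fix $b\in B$, take a word $w=w_0\cdots w_{r-1}$ made of $r$ distinct new letters, and extend $\tau$ by
$$
\tau(w_0)=w\,\xi(b),\qquad \tau(w_j)=\xi(b)\quad (0<j<r).
$$
The extended matrix is block triangular, and the new diagonal block has spectral radius $1$. So the extension has dominant eigenvalue $\alpha$ and belongs to $\Sgood$. Since $\tau(w)=w\,\xi(b^r)$, the sequence
$$
w\,\xi(b^r)\,\xi(\sigma(b^r))\,\xi(\sigma^2(b^r))\cdots
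$$
is a proper fixed point of it. The letter to letter morphism $w_j\mapsto u_j$, $(b',i)\mapsto v_i$ sends this sequence to $uv^\omega$.
\end{proof}

\section{Multiplicative independence and the choice of scales.}
\label{scales}

\begin{lemma}
\label{density}
Let $\alpha,\beta>1$ be multiplicatively independent and let $d,e\in\NN$. For every $c>0$ there exist positive integers $n_k,m_k\to\infty$ such that
$$
\lim_{k\to\infty}\frac{m_k^e\beta^{m_k}}{n_k^d\alpha^{n_k}}=c .
$$
\end{lemma}

\begin{proof}
The set $\Gamma$ of the numbers $c>0$ having this property is closed in $(0,\infty)$. It is not empty: if $n$ is large and $m$ is the least positive integer with $m^e\beta^m\geq n^d\alpha^n$, the quotient lies in $[1,2^e\beta]$. Replacing $n_k$ by $n_k\pm1$, or $m_k$ by $m_k\pm 1$, we see that $\Gamma$ is invariant under the multiplicative group generated by $\alpha$ and $\beta$. This group is dense in $(0,\infty)$ because $\log\alpha/\log\beta$ is irrational. Hence $\Gamma=(0,\infty)$.
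\end{proof}

From now on $x\in C^\NN$ satisfies Assertion 1). Thus $x=\phi(y)=\psi(z)$, where $\phi$ and $\psi$ are letter to letter, and $y\in A^\NN$, $z\in B^\NN$ are proper fixed points of substitutions $\sigma$, $\tau$ with dominant eigenvalues $\alpha$, $\beta$. Taking powers preserves multiplicative independence. So we may assume that Lemma \ref{length} holds for $\sigma$, with exponent $d$ and limit $\lambda$, and for $\tau$, with exponent $e$ and limit $\mu_0$.

The quotients $\lambda(u)/\mu_0(v)$, where $u\in A^*$, $v\in B^*$ and $\mu_0(v)>0$, form a countable set. Choose a large $c>0$ outside this set and put $\mu=c\mu_0$. Then
\begin{enumerate}
\item[(H1)] $\lambda(u)=\mu(v)$ holds only if both sides are $0$;
\item[(H2)] $\mu(b)>2\lambda(a)$ for all $a\in A$ and all $b\in B$ with $\mu(b)>0$.
\end{enumerate}
Take $n_k$ and $m_k$ as in Lemma \ref{density} for this $c$, and set
$$
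N_k=n_k^d\alpha^{n_k},\qquad f_k=\phi\circ\sigma^{n_k},\qquad g_k=\psi\circ\tau^{m_k}.
$$
We have $f_k(y)=g_k(z)=x$ for all $k$, and, for all $u\in A^*$ and $v\in B^*$,
$$
\lim_{k\to\infty}\frac{|f_k(u)|}{N_k}=\lambda(u),\qquad
\lim_{k\to\infty}\frac{|g_k(v)|}{N_k}=\mu(v).
$$
The substitutions themselves will not be used again.

\section{A short period appears and persists.}
\label{period}

Set $s_i=\lambda(y_0\cdots y_{i-1})$ and $t_j=\mu(z_0\cdots z_{j-1})$. These two sequences start at $s_0=t_0=0$, are non-decreasing and tend to infinity. We call {\it $y$-tiles} the non-empty intervals $[s_i,s_{i+1})$, and we give such a tile the {\it label} $y_i$. The $y$-tiles form a partition of $[0,\infty)$. So do the {\it $z$-tiles}, which are the non-empty intervals $[t_j,t_{j+1})$, with label $z_j$. By (H1),
\begin{equation}
\label{incomm}
s_i-s_{i'}=t_j-t_{j'}\quad\Longrightarrow\quad s_i=s_{i'}\ \hbox{ and }\ t_j=t_{j'} .
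\end{equation}

The tiles describe $x$ at the scale $N_k$. Indeed, for fixed $i$ and $k\to\infty$, the block $f_k(y_i)$ of the factorization $x=f_k(y_0)f_k(y_1)\cdots$ begins at position $s_iN_k+o(N_k)$ and ends at position $s_{i+1}N_k+o(N_k)$. The same is true of the block $g_k(z_j)$, with $t_j$ and $t_{j+1}$.

\begin{lemma}
\label{seed}
There exists a letter $a\in A$, labelling infinitely many $y$-tiles, such that the least period $p_k$ of $f_k(a)$ satisfies $p_k/N_k\to 0$.
\end{lemma}

\begin{proof}
To each $z$-tile $[t_j,t_{j+1})$ associate the $y$-tile $[s_i,s_{i+1})$ which follows the one containing $t_j$. By (H2),
\begin{equation}
\label{inside}
t_j<s_i<s_{i+1}<t_{j+1}.
\end{equation}
Infinitely many of these pairs of tiles have the same labels $y_i=a$ and $z_j=b$. Their offsets $s_i-t_j$ lie in $[0,\mu(b)]$, and they are pairwise distinct by (\ref{incomm}).

Let $\varepsilon>0$. Two of the offsets satisfy $\rho<\rho'<\rho+\varepsilon$. For each of the two corresponding pairs, (\ref{inside}) shows that the block $f_k(y_i)$ lies inside the block $g_k(z_j)$ when $k$ is large. Hence the word $f_k(a)$ occurs in the word $g_k(b)$ at two positions $\rho N_k+o(N_k)$ and $\rho' N_k+o(N_k)$. For all large $k$ their difference is positive and less than $\varepsilon N_k$, and it is a period of $f_k(a)$.
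\end{proof}

We keep $a$ and $p_k$ until the end of the paper. Call a real number $r\geq 0$ {\it singular} if, for every $\varepsilon>0$, there are infinitely many $k$ for which some $n\in\NN$ satisfies
$$
|n/N_k-r|<\varepsilon\qquad\hbox{and}\qquad x_n\neq x_{n+p_k}.
$$
The singular points form a closed set.

Suppose that $r=s_i+\rho$ is interior to the $y$-tile $[s_i,s_{i+1})$. Since $p_k=o(N_k)$, for $\varepsilon$ small and $k$ large the positions $n$ and $n+p_k$ above both fall in the block $f_k(y_i)$. Therefore $r$ is singular if and only if, for every $\varepsilon>0$, there are infinitely many $k$ for which the word $f_k(y_i)$ has different letters at two positions $m$ and $m+p_k$ with $|m/N_k-\rho|<\varepsilon$. This condition involves only the letter $y_i$ and the number $\rho$, and it fails when $y_i=a$. The same description holds for the $z$-tiles, with $g_k(z_j)$. Consequently:
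\begin{enumerate}
\item[(S1)] if two $y$-tiles, or two $z$-tiles, have the same label, then the translation from one to the other matches their interior singular points;
\item[(S2)] a $y$-tile with label $a$ has no interior singular point.
\end{enumerate}

\begin{prop}
\label{bounded}
The set of singular points is bounded.
\end{prop}

\begin{proof}
Suppose it is not. Choose $R>0$ such that every tile meeting $[R,\infty)$ shares its label with infinitely many tiles of its own tiling. By (S2) there is a non-singular point beyond $R$. Let $r$ be the first singular point after it. Then $r>R$ and, for all small $\delta>0$,
\begin{equation}
\label{first}
r\hbox{ is singular and no point of }(r-\delta,r)\hbox{ is singular.}
\end{equation}
By (\ref{incomm}) with $i'=j'=0$, the point $r$ cannot be both an $s_i$ and a $t_j$. So it is interior to a tile $P$ of one of the two tilings. What follows uses only (\ref{incomm}) and (S1), which are symmetric in $y$ and $z$, so we may suppose that $P$ is a $y$-tile. Fix $\delta$ such that (\ref{first}) holds and $(r-\delta,r]$ is interior to $P$.

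Let $\rho$ be the distance from the left end of $P$ to $r$, and let $I$ be the infinite set of indices $i$ such that $y_i$ is the label of $P$. By (S1), all the points $r_i=s_i+\rho$, $i\in I$, have the property (\ref{first}), with the same $\delta$. Write
$$
r_i=t_{j(i)}+\eta_i ,
$$
where $[t_{j(i)},t_{j(i)+1})$ is the $z$-tile containing $r_i$. The numbers $\eta_i\geq 0$ are bounded, and they are pairwise distinct by (\ref{incomm}). Hence there exist $i,i'\in I$ with
$$
z_{j(i)}=z_{j(i')}\qquad\hbox{and}\qquad 0<\eta_i<\eta_{i'}<\eta_i+\delta .
$$
The singular point $t_{j(i)}+\eta_i$ is interior to its $z$-tile. By (S1), the point $t_{j(i')}+\eta_i$ is singular too. But it lies in $(r_{i'}-\delta,r_{i'})$, which contradicts (\ref{first}) for $r_{i'}$.
\end{proof}

\section{Proof of Theorem \ref{main}.}

Assertion 3) trivially implies 1), and 2) implies 3) by Proposition \ref{easy}. We assume 1), with the notation of the last two sections, and we prove 2).

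The letter $a$ occurs infinitely often in $y$. Cutting $y$ before each occurrence of $a$ from some point on, we write
$$
y=u\,w_1w_2w_3\cdots ,
$$
where every $w_l$ begins with $a$. By Proposition \ref{bounded} we can take $u$ so long that $[\lambda(u),\infty)$ contains no singular point. Let $L$ be the integer given by Lemma \ref{compact} for the pairs $(w_1w_l,\,w_lw_1)$, $l\geq 1$. It does not depend on $k$.

For all large $k$ the word
$$
W_k=f_k(w_1\cdots w_L\,a),
$$
which occurs in $x$ at position $|f_k(u)|$, has period $p_k$. Otherwise, for infinitely many $k$, this occurrence would contain a position $n$ with $x_n\neq x_{n+p_k}$. The corresponding quotients $n/N_k$ would have a cluster point in $[\lambda(u),\lambda(uw_1\cdots w_La)]$, and this point would be singular.

Fix such a $k$, large enough that $p_k\leq|f_k(a)|$; this is possible since $\lambda(a)>0$. The prefix of length $p_k$ of $f_k(a)$ is a power of a primitive word $v$. Then $W_k$ is a prefix of $v^\omega$, and each of the words $f_k(w_1),\dots,f_k(w_L),f_k(a)$ begins with $v$. As $v$ occurs in $v^\omega$ only at the multiples of $|v|$, the words $f_k(w_1),\dots,f_k(w_L)$ are non-empty powers of $v$. In particular
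$$
f_k(w_1w_l)=f_k(w_lw_1)
$$
for $l\leq L$. By the choice of $L$ this equality holds for all $l$. So every $f_k(w_l)$ is a power of $v$, and
$$
x=f_k(y)=f_k(u)\,v^\omega .
$$
This proves the theorem.\hfill$\Box$

\medskip

{\bf Remark.} The proof that 1) implies 2) applies to any multiplicatively independent dominant eigenvalues $\alpha,\beta>1$, whether or not they are Perron numbers. It therefore covers Cobham's original theorem, the primitive case \cite{Du1}, and the case of a common proper fixed point of two substitutions treated at the end of \cite{Du3}.

\end{document}
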